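\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\lie}{\mathfrak{l}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\defect}{\operatorname{def}}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
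\newtheorem*{ptau}{Property $(\tau)$}

\begin{document}

\title[A short proof of effective equidistribution]{A short proof of effective
equidistribution for closed semisimple orbits.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Margulis and Venkatesh showed that closed orbits of a semisimple
group with finite centralizer equidistribute in a congruence quotient at a
polynomial rate. We give a short proof of their theorem in its full generality.
Property $(\tau)$ remains the one deep input. The closing lemma, which is the
hardest part of the earlier arguments, is derived from Poincar\'e recurrence and
Furstenberg's lemma on invariant measures on projective space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

\subsection{General introduction.}
Consider a sequence of closed orbits of a semisimple group $H$, without compact
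factors, in a finite volume quotient $\Gamma\backslash G$. By the work of Ratner
\cite{Ra} and of Mozes and Shah \cite{MS}, a nonzero limit of the invariant
probability measures on these orbits is again homogeneous. Einsiedler, Margulis
and Venkatesh \cite{EMV} gave this statement a polynomial rate, for $\Gamma$ a
congruence lattice and $H$ with finite centralizer.

Much of their proof is concerned with the groups $S$ that lie between $H$ and
$G$. One has to show that an $H$-orbit which concentrates near a few small pieces
of $S$-orbits lies \emph{exactly} on a closed orbit of small volume. The purpose
of this paper is to give a short proof of the whole theorem, in which that step
is elementary. It rests on the following principle:
\begin{quote}
If a subspace $W(x)$ of a representation of $H$ depends on $x$ in a way that is
$H$-equivariant with high probability, then $W(x)$ is $H$-invariant for most $x$.
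\end{quote}
The hypothesis is approximate and can be arranged by the pigeonhole principle.
The conclusion, for the points to which it applies, is exact.

\subsection{Standing assumptions.}\label{assumptions}
These are the assumptions of \cite{EMV}.
\begin{enumerate}
\item $G=\mathbf G(\R)$ for a connected semisimple $\Q$-group $\mathbf G$, the
lattice $\Gamma\subset\mathbf G(\Q)$ is a congruence subgroup, and
$X=\Gamma\backslash G$.
\item $H\subset G$ is a connected semisimple subgroup without compact factors.
\item No nonzero element of $\g=\operatorname{Lie}(G)$ commutes with
$\h=\operatorname{Lie}(H)$.
\end{enumerate}
We write $\mu_{xL}$ for the invariant probability measure on a closed orbit $xL$
of finite volume. Volumes, and the Sobolev norms $\Sob_d$, are defined in
\S\ref{sec:notation}.

\begin{thm}[{\cite[Theorem 1.3]{EMV}}]\label{thm:main}
There are $\delta>0$ and $d\ge1$, depending only on $\dim G$, and $V_0$,
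depending only on $\Gamma,G,H$, for which the following holds. Let
$\mu=\mu_{x_0H}$ for a closed orbit $x_0H\subset X$, and let $V\ge V_0$. Then
there is a connected subgroup $H\subset L\subset G$ such that $x_0L$ is closed,
$\vol(x_0L)\le V$, and
\[
 |\mu(f)-\mu_{x_0L}(f)|<V^{-\delta}\,\Sob_d(f)
 \qquad\text{for all nonzero } f\in C_c^\infty(X).
\]
\end{thm}

Two comments on the proof given here.
\begin{itemize}
\item Like the earlier proofs, it uses property $(\tau)$ and the resulting decay
of matrix coefficients, which are stated in \S\ref{ss:gap}. The other quoted
results are classical facts about Lie algebras and arithmetic groups. None of the
intermediate results of \cite{EMV} is assumed.
\item The exponent $\delta$ is an explicit function of $\dim G$ and of the rate of
mixing. Compactness arguments affect only $V_0$.
\end{itemize}

\subsection{Outline of the proof.}\label{outline}
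There are four steps, and each is carried out once.
\begin{enumerate}
\item \emph{Choice of $S$} (Proposition \ref{prop:choice}). Differentiate $\mu$
along the elements of $\g$. A gap in the singular values of this linear operation
gives a scale $\sigma$ and a group $S\supset H$ such that the derivative is at
most $\sigma^A$ along $S$, and $\gg\sigma$ in every transverse direction. Here $A$
is as large as we wish.
\item \emph{Nearby generic points differ along $S$} (Proposition
\ref{prop:align}). Expanding translates of pieces of $S$-orbits through most
points approximate $\mu$. If two such points were close, with a transverse
displacement that is not extremely small, then $\mu$ would have a small transverse
derivative, contrary to (1).
\item \emph{Closing lemma} (Proposition \ref{prop:closing}). By (2), the close
returns of a unipotent flow give lattice elements that almost fix a vector $v_S$
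representing $S$. The subspace fixed by all such elements is almost equivariant,
so it is $H$-invariant. Its pointwise stabilizer gives a closed orbit $x_0L$ of
small volume, with $H\subset L\subset S$.
\item \emph{Conclusion} (Corollary \ref{cor:closed}). The measure $\mu$ lives on
$x_0L$ and is almost $L$-invariant, so it is close to $\mu_{x_0L}$ by mixing.
\end{enumerate}

\subsection{Organization of the paper.}
Notation and the spectral input are in \S\ref{sec:notation}. The principle above
is proved in \S\ref{sec:subspaces}, where it also rules out escape of mass.
Step (1) is \S\ref{sec:choice}. The ergodic theorem, and with it step (4), is
\S\ref{sec:ergodic}. Steps (2) and (3) are \S\ref{sec:align} and
\S\ref{sec:closing}, and \S\ref{sec:proof} assembles them. Two appendices prove
the facts that we need about intermediate subalgebras and Sobolev norms.

\subsection{Relation to earlier work.}

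\subsubsection{The proof of Einsiedler, Margulis and Venkatesh.}
The general plan is theirs: a spectral gap for $\mu$ gives generic points, nearby
generic points give almost invariance, and a closing lemma treats the remaining
case. The second idea goes back to Margulis and to Ratner; see \cite{Ei} for the
simplification that occurs when $H$ is semisimple. We also take three smaller
devices from \cite{EMV}: the pigeonholing of singular values (their \S7), the
passage from an approximate to an exact solution of integral linear equations
(their \S13), and the nilpotent algebra generated by short lattice vectors (their
Appendix B). The use of expanding translates in place of unipotent trajectories is
described in \cite[\S\S1--2]{EMV}, where it is attributed to unpublished work of
Margulis.

The main difference is step (3). In \cite{EMV} it requires lattice point counting,
volume asymptotics, a spectral gap for $S$-orbits of infinite volume, quantitative
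isolation of closed orbits, linearization and quantitative nondivergence. None of
these is used here. Step (1) replaces the induction on $S$ and the
{\L}ojasiewicz inequality. It also reduces step (2) to finitely many test
functions, so that relative traces of Sobolev norms are not needed.

\subsubsection{Later proofs.}
The method of \cite{EMV} has been extended to groups with centralizer
\cite{AELM,Wi} and to adelic periods \cite{EMMV,ELMW}. We do not recover these
extensions. Wieser's argument \cite{Wi} keeps the ergodic theorem and the
effective generation results of \cite{EMV}, and treats intermediate groups by the
effective closing lemma of \cite{LMMSW} and the avoidance principle of
\cite{LMMS}. The paper \cite{ELMW} also proceeds through an avoidance principle, a
closing lemma and effective generation.

\subsubsection{Other sources.}
Proposition \ref{prop:subspaces} is an approximate form of Furstenberg's proof of
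the Borel density theorem \cite{Fu}. Corollary \ref{cor:compact} is a known
consequence of nondivergence \cite{DM}. Our proof of it is close in spirit to
Gelander's deduction of the Kazhdan--Margulis theorem from Borel density
\cite{Ge}. Corollary \ref{cor:closed} uses Margulis' thickening argument, as in
\cite{KM}. Appendix \ref{app:algebra} adapts arguments of Kempf and Ness \cite{KN}
and of Richardson \cite{Ri}.

\section{Notation and preliminary facts.}\label{sec:notation}

\subsection{Constants.}
Put $n=\dim G$. Throughout, $\mu$ is the measure of Theorem \ref{thm:main}. The
constants implicit in $\ll$, $\asymp$, $O(\cdot)$ and ``sufficiently small'' may
depend on $\Gamma,G,H$, on the choices fixed below, and on the exponents present.
They never depend on the orbit $x_0H$. All exponents will in the end depend only on
$n$. It suffices to consider real-valued functions.

\subsection{The Lie algebra.}
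By a theorem of Mostow \cite{Mo}, some Cartan involution $\theta$ of $\g$ preserves
$\h$. Give $\g$ and its exterior powers the inner products defined by $\theta$ and
the Killing form. The adjoint of the action of $Y\in\g$ on these spaces is the
action of $Y^*=-\theta Y$. We obtain a left-invariant metric on $G$ and Haar
measures on its closed subgroups, which define the volumes of orbits. Another
choice of inner product changes volumes and Sobolev norms by bounded factors, and
does not affect the theorem.

Fix an $\mathfrak{sl}_2$-triple $(Y_+,Y_0,Y_-)$ in $\h$, with $Y_0=[Y_+,Y_-]$, that
has nonzero projection to each simple ideal of $\h$. Put $u_t=\exp(tY_+)$ and
$a_t=\exp(tY_0)$. In a finite-dimensional representation of $\h$, the element $Y_0$
is diagonalizable with integer eigenvalues. Since it lies in no proper ideal,
\begin{equation}\label{eq:Y0}
\text{if $Y_0$ acts trivially in a representation, then so does $\h$.}
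\end{equation}
We have $\|\Ad(a_t)\|\ll e^{n|t|}$ and $\|\Ad(u_t)\|\ll(1+|t|)^n$.

\subsection{Intermediate subgroups.}
A subalgebra of $\g$ containing $\h$, or the corresponding connected subgroup, is
called \emph{intermediate}. For an intermediate group $S$ with Lie algebra $\s$,
let $\rr=\s^\perp$, and let $v_S$ be a unit vector in the line
$\bigwedge^{\dim S}\s\subset\bigwedge^{\dim S}\g$. For a subspace $\ee\subset\g$,
let $P_\ee$ be the orthogonal projection onto $\ee$, and put
\[
 \defect(\ee)=\max\{\dist([Y,Z],\ee):\ Y,Z\in\ee,\ \|Y\|,\|Z\|\le1\}.
\]
The next lemma is proved in Appendix \ref{app:algebra}.

\begin{lem}\label{lem:algebra}
\begin{enumerate}
\item An intermediate subalgebra $\s$ is semisimple, is its own normalizer, and is
the annihilator of $v_S$ in $\g$. The space $\rr$ is $\Ad(S)$-invariant, and $Y_0$
has nonzero projection to each simple ideal of $\s$.
\item There are finitely many intermediate subalgebras.
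\item For each subspace $\ee\supset\h$ there is an intermediate $\s$ with
$\|P_\ee-P_\s\|\ll\defect(\ee)$.
\end{enumerate}
\end{lem}

By (1), $S$ is the identity component of the algebraic group $N_G(\s)$ and has no
compact factors. By (2), implicit constants may be allowed to depend on $S$.

\subsection{Heights and norms.}
Fix a $\Gamma$-stable rational lattice $\g_\Z\subset\g$ with
$[\g_\Z,\g_\Z]\subset\g_\Z$. For $x=\Gamma g$ put
\[
 \Gamma_x=g^{-1}\Gamma g,\qquad \g_x=\Ad(g^{-1})\g_\Z,\qquad
 \height(x)=\max_{0\ne Y\in\g_x}\|Y\|^{-1}.
\]
Thus $\Gamma_x$ is the stabilizer of $x$. By Mahler's criterion, the sets
$\{\height\le R\}$ are compact \cite[\S8]{Bo}.

Write $(gf)(x)=f(xg)$, and $Zf$ for the derivative of $f$ along $Z\in\g$. Let
$C_b^\infty(X)$ be the space of smooth functions all of whose derivatives are
bounded. Define $\|f\|_{\s,j}$ as the supremum of $|Z_1\cdots Z_if|$ over
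$0\le i\le j$ and $Z_1,\dots,Z_i$ in the unit ball of $\s$, and put
$\|f\|_j=\|f\|_{\g,j}$. Then $\|gf\|_j\le\max(1,\|\Ad(g^{-1})\|)^j\|f\|_j$.

The norms in Theorem \ref{thm:main} are
$\Sob_d(f)^2=\sum_{\mathcal D}\|\height^d\,\mathcal Df\|_{L^2(X)}^2$, where
$\mathcal D$ runs over the monomials of degree at most $d$ in an orthonormal basis
of $\g$. They enter only through the inequality
\begin{equation}\label{eq:sobolev}
 \|f\|_j\ll_j\Sob_{j+n^3}(f)\qquad(f\in C_c^\infty(X)),
\end{equation}
which is proved in Appendix \ref{app:sobolev}.

\subsection{The spectral gap.}\label{ss:gap}
We quote the following theorem. It is the work of Selberg, Kazhdan,
Jacquet--Langlands, Burger--Sarnak \cite{BS} and others, completed by Clozel
\cite{Cl}. See \cite[\S3]{GMO} for explicit bounds, and \cite[\S4]{EMMV} for a
discussion of the uniformity in the rational form.

\begin{ptau}
There is an integer $m=m(n)$ such that the following holds. Let $\mathbf M$ be a
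simply connected, almost $\Q$-simple group of dimension at most $n$, let
$\Lambda\subset\mathbf M(\Q)$ be a congruence subgroup, and let $M'$ be a
noncompact almost simple factor of $\mathbf M(\R)$. Then the $m$-th tensor power of
$L^2_0(\Lambda\backslash\mathbf M(\R))$, the space orthogonal to the constants, is
a tempered representation of $M'$.
\end{ptau}

In any unitary representation of $M'$ whose $m$-th tensor power is tempered, smooth
vectors satisfy
\begin{equation}\label{eq:CHH}
 |\langle gv,v'\rangle|\ll_{M',m}\Xi(g)^{1/m}\,\|v\|_{(k)}\|v'\|_{(k)}
 \qquad(g\in M').
\end{equation}
Here $\Xi$ is the Harish-Chandra function, and $\|\cdot\|_{(k)}$ is the Sobolev
norm of the representation, of an order $k$ depending only on $\dim M'$. See
\cite{CHH}, and \cite[\S3]{KS} for the passage to smooth vectors. We use these
results in the following form.

\begin{lem}\label{lem:mixing}
There are $\kappa\in(0,1)$ and $k\ge2$, depending only on $n$, with this property.
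Let $L$ be intermediate, with Lie algebra $\lie$, and let $\nu=\mu_{xL}$ for a
closed orbit of finite volume. Then for $t\ge0$ and smooth $f_1,f_2$ on $xL$ with
bounded derivatives,
\[
 |\nu(f_1\cdot a_tf_2)-\nu(f_1)\nu(f_2)|
 \ll e^{-2\kappa t}\,\|f_1\|_{\lie,k}\|f_2\|_{\lie,k}.
\]
\end{lem}

\begin{proof}
Write $x=\Gamma g$. By the Borel density theorem \cite{Fu}, $gLg^{-1}$ is the
identity component of the real points of a semisimple $\Q$-group. Let
$\prod_i\mathbf M_i$ be its simply connected cover, with each $\mathbf M_i$ almost
$\Q$-simple. The preimage of $\Gamma$ contains a product $\prod_i\Lambda_i$ of
congruence subgroups. Hence $L^2(\nu)$ embeds in
$\bigotimes_iL^2(\Lambda_i\backslash\mathbf M_i(\R))$.

In this tensor product, the complement of the constants is an orthogonal sum of
invariant subspaces, one for each $i$, on which $\mathbf M_i(\R)$ acts by a
multiple of $L^2_0(\Lambda_i\backslash\mathbf M_i(\R))$. Consider one of them, and
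an almost simple factor $M'$ of $\mathbf M_i(\R)$. Factor the lift of $a_t$ as
$a_t'a_t''$, where $a_t'\in M'$ and $a_t''$ commutes with $M'$. The operator
$a_t''$ preserves the Sobolev norms of $M'$. By Lemma \ref{lem:algebra}(1), $a_t'$
is generated by the neutral element of a nonzero $\mathfrak{sl}_2$-triple, so the
standard bound for $\Xi$ gives $\Xi(a_t')\ll e^{-t/2}$. Now \eqref{eq:CHH} proves
the lemma with $\kappa=1/(4m)$. The constant depends only on $L$.
\end{proof}

The exponents $\kappa$ and $k$ are fixed from now on.

\section{An almost equivariant family of subspaces is invariant.}
\label{sec:subspaces}

The $H$-conjugates of $Y_+$ span $\h$. Choose finitely many of them that span, and
let $\Omega\subset H$ consist of their exponentials and the identity.

\begin{prop}\label{prop:subspaces}
For each finite-dimensional representation $\cV$ of $H$ there is an integer $J$
with the following property. Let $\nu$ be an $H$-invariant probability measure on
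$X$. Let $W_0(x),\dots,W_J(x)$ be subspaces of $\cV$, depending measurably on
$x\in X$, such that
\begin{equation}\label{eq:nested}
 W_{j+1}(xh)\subset h^{-1}W_j(x)\qquad(x\in X,\ h\in\Omega,\ 0\le j<J).
\end{equation}
Then for some $j$, the subspace $W_j(x)$ is $H$-invariant for all $x$ in a set of
$\nu$-measure at least $9/10$.
\end{prop}

\begin{proof}
Put $D=\dim\cV$. Taking $h=1$ shows that $W_j(x)$ decreases with $j$. So for some
$j<J$,
\[
 \int\dim W_j\,d\nu-\int\dim W_{j+1}\,d\nu\le D/J .
\]
Let $h\in\Omega$. Both $W_j(xh)$ and $h^{-1}W_j(x)$ contain $W_{j+1}(xh)$. As $\nu$
is invariant, the codimension has integral at most $D/J$ in each case. Therefore
\begin{equation}\label{eq:equivariant}
 \nu\{x:\ W_j(xh)\ne h^{-1}W_j(x)\}\le 2D/J .
\end{equation}

Write the exterior algebra of $\cV$ as $\cV_0\oplus\cV_1$, where $\cV_0$ is the
space of $H$-fixed vectors and $\cV_1$ is its invariant complement. If a subspace
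$W$ is not $H$-invariant, the line $\bigwedge^{\dim W}W$ does not lie in $\cV_0$,
and so projects to a point $p(W)\in\mathbb P(\cV_1)$. The map $p$ is equivariant.
Restrict $\nu$ to the set where $W_j(x)$ is not invariant, and let $\lambda$ be its
image under $x\mapsto p(W_j(x))$. By \eqref{eq:equivariant},
$|\lambda(hE)-\lambda(E)|\le2D/J$ for all Borel sets $E$ and all $h\in\Omega$.

Suppose the proposition fails for every $J$. A weak$^*$ limit of the resulting
measures $\lambda$ is an $\Omega$-invariant measure of mass at least $1/10$ on the
compact space $\mathbb P(\cV_1)$. Let $h=\exp Y\in\Omega$, with $Y$ nilpotent. For
$v\ne0$, the line through $h^iv$ converges as $i\to\infty$ to the line through the
last nonzero vector among $v,Yv,Y^2v,\dots$, and $Y$ annihilates this vector. By
Poincar\'e recurrence, almost every line is annihilated by $Y$. So almost every
line is annihilated by $\h$, which is impossible in $\cV_1$.
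\end{proof}

\begin{cor}\label{cor:compact}
There is a compact set $X_0\subset X$ such that $\nu(X_0)\ge9/10$ for every
$H$-invariant probability measure $\nu$ on $X$.
\end{cor}

\begin{proof}
Choose $\rho>0$ so that $\|\ad Y\|\le1/2$ whenever $\|Y\|\le\rho$, and let
$b=\max_{h\in\Omega}\|\Ad(h)\|$. Let $W_j(x)\subset\g$ be the span of the vectors
of $\g_x$ of length at most $\rho b^{-j}$. Since $\g_{xh}=\Ad(h^{-1})\g_x$,
condition \eqref{eq:nested} holds.

Iterated brackets of these vectors lie in the discrete set $\g_x$, and their norms
decay geometrically. So $W_j(x)$ generates a nilpotent subalgebra $\mathfrak n$.
If $W_j(x)$ is $H$-invariant, then $\mathfrak n$ is an ideal of the intermediate
subalgebra $\h+\mathfrak n$, which is semisimple. In that case $W_j(x)=0$. We may
thus take $X_0=\{\height\le b^J/\rho\}$.
\end{proof}

Fix $X_0$, and a compact set $\cF\subset G$ whose image in $X$ contains $X_0$.

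\section{Choice of the intermediate subgroup.}\label{sec:choice}

We say that $\mu$ is \emph{$\epsilon$-invariant} under a subalgebra $\s$ if
\[
 |\mu(Zf)|\le\epsilon\,\|Z\|\,\|f\|_k\qquad(Z\in\s,\ f\in C_b^\infty(X)).
\]
The next proposition finds an $\s$ under which $\mu$ is almost invariant, together
with $n$ functions that detect the failure of invariance in all other directions.

\begin{prop}\label{prop:choice}
Let $A\ge1$ and $B=4A+4$, and let $\sigma_0>0$ be sufficiently small. There are
$\sigma\in[\sigma_0^{B^n},\sigma_0]$, an intermediate subalgebra $\s$, and
$f_1,\dots,f_n\in C_b^\infty(X)$ with $\|f_i\|_{k+1}\le1$, such that
\begin{enumerate}
\item[(a)] $\mu$ is $\sigma^A$-invariant under $\s$;
\item[(b)] the map $T:\g\to\R^n$, $TZ=(\mu(Zf_1),\dots,\mu(Zf_n))$, satisfies
$\|TZ\|\ge\frac12\sigma\|Z\|$ for all $Z\in\rr$.
\end{enumerate}
\end{prop}

\begin{proof}
The linear forms $Z\mapsto\mu(Zf)$ with $\|f\|_{k+1}\le1$ make up a bounded subset
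of $\g^*$. Choose from it a basis of its span whose exterior product has at least
half the largest possible norm. By Cramer's rule, every member of the set is a
combination of this basis with coefficients at most $2$ in absolute value. Let
$f_1,\dots,f_n$ be the corresponding functions, padded with zeros if necessary.
Then
\[
 |\mu(Zf)|\ll\|TZ\|\,\|f\|_{k+1}\qquad(Z\in\g,\ f\in C_b^\infty(X)).
\]

We can save one derivative. For $0<\rho\le1$, let $f^\rho$ be the convolution of
$f$ with a standard bump function of radius $\rho$ on $G$. Then
$\|f^\rho\|_{k+1}\ll\rho^{-1}\|f\|_k$ and $\|f-f^\rho\|_1\ll\rho\|f\|_2$. For
$\|Z\|\le1$ this gives $|\mu(Zf)|\ll(\rho^{-1}\|TZ\|+\rho)\|f\|_k$. Optimizing in
$\rho$,
\begin{equation}\label{eq:interp}
 |\mu(Zf)|\ll\|TZ\|^{1/2}\|f\|_k\qquad(\|Z\|\le1).
\end{equation}
Applying this to $\mu([Y,Z]f_i)=\mu(Y(Zf_i))-\mu(Z(Yf_i))$, we get
\begin{equation}\label{eq:bracket}
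 \|T[Y,Z]\|\ll\|TY\|^{1/2}+\|TZ\|^{1/2}\qquad(\|Y\|,\|Z\|\le1).
\end{equation}

The map $T$ has $n$ singular values. So for one of the $n+1$ numbers
$\sigma=\sigma_0^{B^i}$, $0\le i\le n$, there is no singular value in
$(\sigma^B,\sigma]$. Let $\ee\subset\g$ be spanned by the singular vectors with
singular value at most $\sigma^B$. Then $\h\subset\ker T\subset\ee$, and
\[
 \|TZ\|\le\sigma^B\|Z\|\quad(Z\in\ee),\qquad
 \|TZ\|\ge\sigma\dist(Z,\ee)\quad(Z\in\g).
\]
With \eqref{eq:bracket}, this gives
$\defect(\ee)\ll\sigma^{B/2-1}=\sigma^{2A+1}$. By Lemma \ref{lem:algebra}(3) there
is an intermediate $\s$ with $\|P_\ee-P_\s\|\ll\sigma^{2A+1}$.

A unit vector $Z\in\s$ has $\|TZ\|\ll\sigma^{2A+1}$, so (a) follows from
\eqref{eq:interp} once $\sigma_0$ is small. A unit vector $Z\in\rr$ has
$\dist(Z,\ee)\ge1/2$, which gives (b).
\end{proof}

\section{An ergodic theorem for expanding translates.}\label{sec:ergodic}

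Let $S$ be intermediate. A \emph{weight} on $S$ is a function $w\in C_c^\infty(S)$
supported in the image under $\exp$ of the unit ball of $\s$. Put
\[
 \Av_{w,t}f(x)=\int_S w(s)\,f(xsa_t)\,ds .
\]
For each $S$, fix a weight $\chi\ge0$ with $\int\chi=1$.

\begin{prop}\label{prop:ergodic}
Suppose $\mu$ is $\epsilon$-invariant under $\s$. For every weight $w$ on $S$,
every $f\in C_b^\infty(X)$ and every $t\ge0$,
\[
 \Bigl\|\Av_{w,t}f-\mu(f)\int w\Bigr\|_{L^2(\mu)}
 \ll_w\bigl(e^{-\kappa t}+\epsilon^{1/2}e^{nkt}\bigr)\|f\|_k .
\]
\end{prop}

\begin{proof}
We may assume $\mu(f)=0$ and $\|f\|_k\le1$. Put $F=\Av_{w,t}f$. Both $\|a_tf\|_k$
and $\|F\|_k$ are $\ll e^{nkt}$. Derivatives along $\s$ can be moved onto $w$, so
$\|F\|_{\s,k}\ll1$.

Let $s=\exp Z$ with $Z\in\s$ and $\|Z\|\le1$. Integrating along $\exp(\tau Z)$,
$0\le\tau\le1$, shows that $|\mu(s\Phi)-\mu(\Phi)|\ll\epsilon\|\Phi\|_k$ for all
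$\Phi\in C_b^\infty(X)$. With $\Phi=s^{-1}F\cdot a_tf$ we obtain
\[
 \mu(F^2)=\int w(s)\,\mu(F\cdot sa_tf)\,ds
 =\int w(s)\,\mu(s^{-1}F\cdot a_tf)\,ds+O(\epsilon e^{2nkt}).
\]
On the support of $w$ we have $\|s^{-1}F\|_{\h,k}\le\|s^{-1}F\|_{\s,k}\ll1$. So the
last integral is $\ll e^{-2\kappa t}$, by Lemma \ref{lem:mixing} applied to the
orbit $x_0H$.
\end{proof}

\begin{cor}\label{cor:closed}
Let $L$ be intermediate. Suppose that $x_0L$ is closed with finite volume, and that
$\mu$ is $\epsilon$-invariant under $\lie$. Then for $f\in C_b^\infty(X)$ and
$t\ge0$,
\[
 |\mu(f)-\mu_{x_0L}(f)|\ll
 \bigl(e^{-\kappa t}+\epsilon^{1/2}e^{nkt}+\vol(x_0L)\,e^{-2\kappa t}\bigr)\|f\|_k .
\]
\end{cor}

\begin{proof}
Use the weight $\chi$ on $L$. By Proposition \ref{prop:ergodic}, Chebyshev's
inequality and Corollary \ref{cor:compact}, some $x\in X_0\cap x_0H$ satisfies
\[
 |\Av_{\chi,t}f(x)-\mu(f)|\ll(e^{-\kappa t}+\epsilon^{1/2}e^{nkt})\|f\|_k .
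\]
Define $\chi_x$ on $xL=x_0L$ by
$\chi_x(xl)=\sum_{\gamma\in\Gamma_x\cap L}\chi(\gamma l)$. Since $x\in X_0$, the
number of nonzero terms is bounded, and $\|\chi_x\|_{\lie,k}\ll1$. With
$\nu=\mu_{x_0L}$, unfolding gives
\[
 \Av_{\chi,t}f(x)=\vol(x_0L)\,\nu(\chi_x\cdot a_tf),\qquad
 \vol(x_0L)\,\nu(\chi_x)=1 .
\]
By Lemma \ref{lem:mixing},
$|\Av_{\chi,t}f(x)-\nu(f)|\ll\vol(x_0L)e^{-2\kappa t}\|f\|_k$.
\end{proof}

\section{Nearby generic points differ along $S$.}\label{sec:align}

Call a set $E\subset X$ \emph{$(S,\eta,C)$-aligned} if
\[
 x\in E,\quad xg\in E,\quad\dist(g,1)\le\eta
 \quad\Longrightarrow\quad\|gv_S-v_S\|\le\eta^C .
\]
In words, points of $E$ within distance $\eta$ of each other lie on the same local
$S$-orbit, up to a much smaller error. Put $c=5n/\kappa+4$.

\begin{prop}\label{prop:align}
Let $C\ge1$ and $A\ge10+2nk(C+1)c$, and let $\sigma$ be sufficiently small. Suppose
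that $\s$ and $f_1,\dots,f_n$, with $\|f_i\|_{k+1}\le1$, satisfy \textup{(a)} and
\textup{(b)} of Proposition \ref{prop:choice}. Put $\eta=\sigma^c$. Then there is an
$(S,\eta,C)$-aligned Borel set $E$ with $\mu(E)\ge9/10$.
\end{prop}

\subsection{Growth of displacements.}
If $y=x\exp Z$, then
\[
 ysa_t=xsa_t\exp q(s),\qquad\text{where }q(s)=\Ad(sa_t)^{-1}Z .
\]
Measure this displacement by
$M_t(Z)=\bigl(\int_S\chi(s)\|q(s)\|^2ds\bigr)^{1/2}$.

\begin{lem}\label{lem:growth}
For $t\ge0$ we have $e^t\|Z\|\ll M_t(Z)\ll e^{nt}\|Z\|$ and
$M_{t+1}(Z)\ll M_t(Z)$.
\end{lem}

\begin{proof}
Only the lower bound needs an argument. Let $\pi$ be the spectral projection of
$\ad Y_0$ onto its negative eigenvalues. Then
$\|\Ad(a_{-t})Y\|\gg e^t\|\pi Y\|$ for $Y\in\g$. It is therefore enough to show
that the quadratic form $Z\mapsto\int\chi(s)\|\pi\Ad(s^{-1})Z\|^2ds$ is positive
definite. If it vanishes at $Z$, then by analyticity $\pi$ annihilates the
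$S$-module generated by $Z$. On this module $Y_0=[Y_+,Y_-]$ has trace zero and no
negative eigenvalue, so it acts trivially. By \eqref{eq:Y0}, $Z$ commutes with
$\h$, and hence $Z=0$.
\end{proof}

The matrix coefficients of $s\mapsto\Ad(s^{-1})$ span a finite-dimensional space of
analytic functions on $S$. Fix a basis $(\phi_j)$ of this space that is orthonormal
in $L^2(\chi\,ds)$. For $Z\in\rr$ we can then write
\begin{equation}\label{eq:expand}
 q(s)=\sum_j\phi_j(s)\,q_j,\qquad q_j\in\rr,\qquad
 \sum_j\|q_j\|^2=M_t(Z)^2 .
\end{equation}

\subsection{Generic points.}
Put
\[
 t_0=\lceil5\kappa^{-1}\log(1/\sigma)\rceil,\qquad
 t_1=\lceil(C+1)c\log(1/\sigma)\rceil .
\]
Call $x$ \emph{generic} if
\[
 \Bigl|\Av_{w,t}f(x)-\mu(f)\int w\Bigr|\le\sigma^4
\]
for all integers $t\in[t_0,t_1]$, all weights $w$ of the form $\chi\phi_l$ or
$\chi\phi_l\phi_j$, and all $f$ of the form $f_i$ or $Yf_i$, with $Y$ in a fixed
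orthonormal basis of $\g$. Let $E$ be the set of generic points.

There are boundedly many pairs $(w,f)$, and each has $\|f\|_k\le1$. For $t$ in the
given range, $e^{-\kappa t}+\sigma^{A/2}e^{nkt}\ll\sigma^5$. By Proposition
\ref{prop:ergodic} and Chebyshev's inequality,
$\mu(X\setminus E)\ll\sigma^2\log(1/\sigma)$. So $\mu(E)\ge9/10$.

\subsection{Proof of Proposition \ref{prop:align}.}
Suppose that $x$ and $y=xg$ are generic, that $\dist(g,1)\le\eta$, and that
$\|gv_S-v_S\|>\eta^C$. Write $g=\exp(Z)s_0$ with $Z\in\rr$ and $s_0\in S$, where
$\|Z\|\ll\eta$ and $\dist(s_0,1)\ll\eta$. Since $s_0$ fixes $v_S$, we have
$\|Z\|\gg\eta^C$. Lemma \ref{lem:growth} gives
\[
 M_{t_0}(Z)\ll e^{nt_0}\eta\ll\sigma^4,\qquad
 M_{t_1}(Z)\gg e^{t_1}\eta^C\ge\eta^{-1}.
\]
So there is a least integer $t\in(t_0,t_1]$ with $M_t(Z)\ge\sigma^2$, and for this
$t$ we have $M_t(Z)\asymp\sigma^2$. In \eqref{eq:expand}, each $q_j$ is then
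$O(\sigma^2)$, and so is $q(s)$ on the support of $\chi$.

Take $w=\chi\phi_l$ and $f=f_i$. Translating $w$ by $s_0$ changes it by $O(\eta)$
in $L^1(S)$, and $\eta\le\sigma^4$. By this and Taylor's formula,
\begin{align*}
 \Av_{w,t}f(y)&=\int w(s)\,f\bigl(xsa_t\exp q(s)\bigr)\,ds+O(\sigma^4)\\
 &=\Av_{w,t}f(x)+\sum_j\Av_{w\phi_j,t}(q_jf)(x)+O(\sigma^4).
\end{align*}
As $x$ and $y$ are generic, $\Av_{w,t}f(y)-\Av_{w,t}f(x)=O(\sigma^4)$. As $x$ is
generic and the $\phi_j$ are orthonormal, the sum over $j$ equals
\[
 \sum_j\mu(q_jf)\int\chi\phi_l\phi_j+O(\sigma^4)=\mu(q_lf)+O(\sigma^4).
\]
Hence $\mu(q_lf_i)=O(\sigma^4)$ for all $i$ and $l$. Since $q_l\in\rr$, condition
(b) gives $\|q_l\|\ll\sigma^3$ for all $l$. Then $M_t(Z)\ll\sigma^3$, which
contradicts $M_t(Z)\ge\sigma^2$ when $\sigma$ is small. \qed

\section{A closing lemma.}\label{sec:closing}

This section uses neither the spectral gap nor almost invariance.

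\begin{prop}\label{prop:closing}
Put $C=2\cdot8^n(n^3+1)+1$, and let $\eta$ be sufficiently small. Let $S$ be
intermediate, and suppose there is an $(S,\eta,C)$-aligned Borel set $E$ with
$\mu(E)\ge9/10$. Then there is an intermediate group $L\subset S$ such that $x_0L$
is closed and $\vol(x_0L)\le\eta^{-C}$.
\end{prop}

Let $\cV=\bigwedge^{\dim S}\g$, let $\cV_\Z=\bigwedge^{\dim S}\g_\Z$, and put
$D=\dim\cV\le2^n$. In this section $\|g\|$ is the operator norm of $g$ on $\cV$.
Put $R=\eta^{-n^3-1}$, so that
\begin{equation}\label{eq:R}
 R^{2D}\le R^{2D^3}\le\eta^{1-C}.
\end{equation}

\subsection{Close returns.}
Replace $E$ by $E\cap X_0\cap x_0H$, which has measure at least $8/10$. Divide it
into $K\ll\eta^{-n}$ Borel pieces, so that any two points in one piece have the
form $x$, $xg$ with $\dist(g,1)\le\eta$.

Consider the points of one piece that do not return to it under any of
$u_1,u_2,\dots,u_{2K}$. This set has disjoint translates under
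$u_0,u_1,\dots,u_{2K}$, so its measure is less than $1/(2K)$. Summing over the
pieces, we find $E'\subset E$ with $\mu(E')\ge3/10$ such that every $x\in E'$ has a
return
\[
 xu_t=xg\in E,\qquad1\le t\le2K,\qquad\dist(g,1)\le\eta .
\]
The element $\gamma=gu_{-t}$ fixes $x$, and
$\|\gamma\|\ll K^{n^2}\ll\eta^{-n^3}$. Also $\gamma v_S=gv_S$, and $E$ is aligned.
Thus
\begin{equation}\label{eq:return}
 \gamma=gu_{-t}\in\Gamma_x,\qquad\|\gamma\|\le R,\qquad
 \|\gamma v_S-v_S\|\le\eta^C .
\end{equation}

\subsection{A subspace fixed by $H$.}
Choose $b\ge1$ so that $\|h^{-1}\|\le b$ and $\|h\|\,\|h^{-1}\|\le b$ for all
$h\in\Omega$. For every $x\in X$ and $j\ge0$, put
\[
 \Delta_j(x)=\{\gamma\in\Gamma_x:\ \|\gamma\|\le b^jR,\ \
 \|\gamma v_S-v_S\|\le b^j\eta^C\},
\]
and let $W_j(x)\subset\cV$ be the space of vectors fixed by all of $\Delta_j(x)$.
Since $H$ fixes $v_S$, we have $h^{-1}\Delta_j(x)h\subset\Delta_{j+1}(xh)$ for
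$h\in\Omega$. This gives \eqref{eq:nested}. By Proposition \ref{prop:subspaces},
there are $j\le J$ and $x\in E'$ such that
\[
 W=W_j(x)\quad\text{is $H$-invariant.}
\]
We fix this $j$ and $x$. Note that $J$ does not depend on $\eta$ or $\mu$, so
$b^j\ll1$.

We claim that $H$ fixes $W$ pointwise. The element $\gamma$ of \eqref{eq:return}
belongs to $\Delta_j(x)$, so $u_{-t}$ and $g^{-1}$ agree on $W$. The unipotent
operator $u_{-t}|_W$ is therefore within $O(\eta)$ of the identity, and its
logarithm $-tY_+|_W$ has norm $O(\eta)$. As $t\ge1$, the operator
$Y_0|_W=[Y_+|_W,Y_-|_W]$ also has norm $O(\eta)$. It is diagonalizable with integer
eigenvalues, so it vanishes. The claim follows from \eqref{eq:Y0}.

\subsection{The subspace is rational and passes near $v_S$.}
Write $x=\Gamma g_x$ with $g_x\in\cF$, and use a basis of $\cV_\Z$ as coordinates.
For $\gamma\in\Delta_j(x)$, the operator $g_x\gamma g_x^{-1}-1$ is an integer matrix
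with entries $O(R)$, and it maps $g_xv_S$ to a vector of size $O(\eta^C)$. The
common kernel of these matrices is $g_xW$.

From all their rows choose a maximal linearly independent family. This forms an
integer matrix $Q$ with at most $D$ rows, with entries $O(R)$, with kernel $g_xW$,
and with $\|Qg_xv_S\|\ll\eta^C$. In our coordinates, the orthogonal projection onto
$g_xW$ is
\[
 \Pi=1-Q^\top(QQ^\top)^{-1}Q .
\]
(If there are no rows, read $\Pi=1$ and $\det(QQ^\top)=1$.) The determinant of
$QQ^\top$ is a positive integer of size $O(R^{2D})$. By Cramer's rule,
$Q^\top(QQ^\top)^{-1}$ has entries $O(R^{2D})$. We draw two conclusions.
\begin{enumerate}
\item[(i)] $\dist(v_S,W)\ll R^{2D}\eta^C\le\eta$, by \eqref{eq:R}.
\item[(ii)] The space $g_xW$ is spanned by $D$ vectors of $\cV_\Z$ of size
$O(R^{2D})$, namely the columns of $\det(QQ^\top)\,\Pi$.
\end{enumerate}

\subsection{The closed orbit.}
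Let $\lie=\{Z\in\g:ZW=0\}$. It contains $\h$, so it is the Lie algebra of an
intermediate group $L$. By (i), $\|Zv_S\|\ll\eta\|Z\|$ for $Z\in\lie$. There are
only finitely many pairs $(\lie,\s)$, so for small $\eta$ this forces $\lie v_S=0$.
By Lemma \ref{lem:algebra}(1), $L\subset S$.

By (ii), the pointwise stabilizer of $g_xW$ is defined over $\Q$. It is semisimple,
and $g_xLg_x^{-1}$ is the identity component of its real points. By the theorem of
Borel and Harish-Chandra \cite{BHC}, the orbit $xL=x_0L$ is closed and has finite
volume.

To bound the volume, let $\mathbf w\in W^D$ be such that $g_x\mathbf w$ is the
tuple of vectors in (ii). Let $g'\in\cF$ represent a point of $xL\cap X_0$. Then
$g'\in\Gamma g_xL$, so $g'\mathbf w\in\Gamma g_x\mathbf w\subset\cV_\Z^D$, and
$\|g'\mathbf w\|\ll R^{2D}$. Thus $g'\mathbf w$ takes $O(R^{2D^3})$ values.

If $g'$ and $g''$ give the same value, then $g'^{-1}g''$ fixes $W$ pointwise. It
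therefore lies in the compact set $N_G(\lie)\cap\cF^{-1}\cF$. As $L$ is open in
$N_G(\lie)$, this set is covered by boundedly many left translates of a fixed
compact subset of $L$. So each value accounts for a bounded volume in $xL$, and
$\vol(xL\cap X_0)\ll R^{2D^3}$.

Finally, $\mu_{xL}(X_0)\ge9/10$ by Corollary \ref{cor:compact}. Hence
$\vol(x_0L)\ll R^{2D^3}\le\eta^{1-C}$, which proves Proposition
\ref{prop:closing} for small $\eta$. \qed

\section{Proof of Theorem \ref{thm:main}.}\label{sec:proof}

Take $C$ from Proposition \ref{prop:closing} and $c$ from \S\ref{sec:align}, and put
\[
 A=10+\frac{2nk(C+1)c}{\kappa},\qquad B=4A+4,\qquad
 \delta=\frac1{2CcB^n},\qquad d=k+n^3 .
\]
These depend only on $n$. Let $V$ be sufficiently large, and apply Proposition
\ref{prop:choice} with $\sigma_0=V^{-2\delta}$. We obtain $S$ and a scale $\sigma$
with
\[
 V^{-1/(Cc)}\le\sigma\le V^{-2\delta}.
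\]
Propositions \ref{prop:align} and \ref{prop:closing}, with $\eta=\sigma^c$, give an
intermediate group $L\subset S$ such that $x_0L$ is closed and
\[
 \vol(x_0L)\le\sigma^{-Cc}\le V .
\]

Since $\lie\subset\s$, the measure $\mu$ is $\sigma^A$-invariant under $\lie$. Apply
Corollary \ref{cor:closed} with $t$ defined by $e^{-\kappa t}=\sigma^{Cc+1}$. By the
choice of $A$, each of its three error terms is at most $\sigma$. With
\eqref{eq:sobolev}, we conclude that
\[
 |\mu(f)-\mu_{x_0L}(f)|\ll\sigma\|f\|_k\ll V^{-2\delta}\Sob_d(f)
 \qquad(f\in C_c^\infty(X)).
\]
All implicit constants and smallness conditions depend only on $\Gamma,G,H$. The
theorem follows on taking $V_0$ large enough. \qed

\appendix

\section{Proof of Lemma \ref{lem:algebra}.}\label{app:algebra}

By complete reducibility and assumption (3) of \S\ref{assumptions}, every
$\h$-submodule $\mathfrak m\subset\g$ satisfies $[\h,\mathfrak m]=\mathfrak m$.

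\subsection{Semisimplicity.}
Let $\s$ be intermediate and $v=v_S$. From $\s=[\h,\s]$ we see that $\s$ is perfect,
so $\s v=0$. The normalizer $\mathfrak n$ of $\s$ satisfies
$\mathfrak n=[\h,\mathfrak n]\subset\s$. The annihilator of $v$ lies in
$\mathfrak n$, so both are equal to $\s$.

If $Y\in\h$, then $Y^*\in\h$. So for every $Z\in\g$,
\[
 \langle[Y,Z]v,v\rangle=\langle Zv,Y^*v\rangle-\langle ZYv,v\rangle=0 .
\]
Since $[\h,\g]=\g$, it follows that $\langle Zv,v\rangle=0$ for all $Z\in\g$. For
$Y\in\s$ we now get
\[
 \|Y^*v\|^2=\langle YY^*v,v\rangle=\langle[Y,Y^*]v,v\rangle=0,
\]
and so $Y^*\in\s$. Thus $\s$ is closed under adjoints. Consequently $\rr$ is
$\s$-invariant, and the orthogonal complement in $\s$ of an ideal is an ideal. So
$\s$ is reductive and, being perfect, semisimple. If $Y_0$ had zero projection to a
simple ideal of $\s$, that ideal would commute with $\h$, by \eqref{eq:Y0}. This
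proves (1).

\subsection{Finiteness and stability.}
The subspaces $\ee\supset\h$ form a compact space under the metric
$\|P_\ee-P_{\ee'}\|$. The function $\defect$ is continuous on it, and its zeros are
the intermediate subalgebras.

Fix a zero $\s$. A subspace $\ee\supset\h$ near $\s$ is the graph of a linear map
$\phi:\s\to\rr$ that vanishes on $\h$, and $\|\phi\|\asymp\|P_\ee-P_\s\|$. Put
\[
 \partial\phi(Y,Z)=[Y,\phi Z]-[Z,\phi Y]-\phi[Y,Z]\qquad(Y,Z\in\s).
\]
The linear map $P_\rr-\phi P_\s$ has kernel $\ee$. For $Y,Z$ in the unit ball of
$\s$, it sends $[Y+\phi Y,Z+\phi Z]$ to $\partial\phi(Y,Z)+O_\s(\|\phi\|^2)$. Hence
\[
 \|\partial\phi\|\ll_\s\defect(\ee)+\|\phi\|^2 .
\]

If $\partial\phi=0$, Whitehead's lemma $H^1(\s,\rr)=0$ gives $Z_0\in\rr$ with
$\phi Y=[Y,Z_0]$ for all $Y\in\s$. As $\phi$ vanishes on $\h$, we get $Z_0=0$. So
$\partial$ is injective on the maps that vanish on $\h$, and
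$\|\phi\|\ll_\s\|\partial\phi\|$. Therefore $\|P_\ee-P_\s\|\ll_\s\defect(\ee)$ for
all $\ee$ in a neighborhood of $\s$.

In particular the zeros of $\defect$ are isolated, which proves (2). Outside these
finitely many neighborhoods $\defect$ is bounded below, and (3) is then trivial.
\qed

\section{Proof of \eqref{eq:sobolev}.}\label{app:sobolev}

The lattices $\g_x$ all have the same covolume. By Minkowski's theorems,
$\height(x)\gg1$, and $\g_x$ contains $n$ independent vectors of length
$O(\height(x)^{n-1})$. The number of points of $\g_x$ of length
$O(\height(x)^{n-1})$ is $O(\height(x)^{n^2})$. Since $\Ad$ has finite kernel, a
fixed compact subset of $G$ contains $O(\height(x)^{n^3})$ elements of $\Gamma_x$.

Let $U$ be a fixed small ball about the identity in $G$. The map $g\mapsto xg$ then
has multiplicity $O(\height(x)^{n^3})$ on $U$, and $\height\asymp\height(x)$ on
$xU$. For a monomial $\mathcal D_0$ of degree at most $j$, the Sobolev inequality on
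$U$ gives
\[
 |\mathcal D_0f(x)|^2\ll_j\sum_{\deg\mathcal D\le j+n}\int_U|\mathcal Df(xg)|^2dg
 \ll\sum_{\deg\mathcal D\le j+n}\int_{X}\height^{n^3}|\mathcal Df|^2
 \ll_j\Sob_{j+n^3}(f)^2 . \qed
\]

\end{document}
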